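\documentclass[11pt]{iopart}
\usepackage{latexsym}
\usepackage{amssymb,amsthm}

\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\crl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ethb}{\bar{\eth}}

\begin{document}

\title{Complete gradient Cotton solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete Riemannian gradient solitons of the Cotton flow that have bounded
curvature. The shrinking and expanding ones are flat. A steady one with non-constant potential
is a warped product over a Riemann surface, on which the soliton equation reduces to the
Cauchy--Riemann equations. Conversely, every non-constant bounded holomorphic function gives
rise to a complete steady gradient soliton which is not conformally flat. This answers a
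question of Ki\c{s}isel, Sar{\i}o\u{g}lu and Tekin. In particular, there is an infinite
dimensional family of inhomogeneous eternal Cotton flows on $\mathbb{R}^{3}$, with members
arbitrarily close to the fixed point $H^{2}\times\mathbb{R}$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we construct and classify self-similar solutions of the Cotton flow
$\partial_{t}g_{ij}=C_{ij}$ on Riemannian 3-manifolds. No symmetry is assumed.

The flow was introduced by Ki\c{s}isel, Sar{\i}o\u{g}lu and Tekin \cite{KST}, who determined
its behaviour on the nine homogeneous geometries. It has since appeared in
Ho\v{r}ava--Lifshitz gravity \cite{BBLP} and, combined with the Ricci flow, in topologically
massive gravity \cite{LM}. Its linearization has growing modes \cite{KDT}, which makes
inhomogeneous solutions hard to produce. Cotton solitons were also defined in \cite{KST}, and
the existence of non-trivial ones, gradient or not, was left open. With $f=-2\varphi$ in the
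notation of that paper, the gradient soliton equation is
\begin{equation}\label{sol}
\nabla_{i}\nabla_{j}f=C_{ij}+\lambda g_{ij},
\end{equation}
where $\lambda$ is a constant. The soliton is called steady if $\lambda=0$.

Several partial answers are known. Compact Riemannian Cotton solitons are locally conformally
flat, while the Heisenberg group carries a homogeneous soliton which is neither steady nor
gradient \cite{CGV,CHSV}. In Lorentzian signature there are many solitons, including gradient
ones \cite{KDT,CHSV,CGSV}. For complete Riemannian gradient solitons, the results we know of
prove triviality under additional hypotheses, such as decay of $|\nabla f|$ or integrability
conditions on $f$ or $\nabla f$; see Cunha and Griffin \cite{CG} and the references there. To
our knowledge, it was not known whether a complete Riemannian solution of (\ref{sol}) with
$C\not\equiv0$ exists. We show that there are many, and we find the form of all those with
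bounded curvature. Manifolds are taken to be smooth, connected and oriented.

\begin{Thm}
Let $(M,g,f)$ be a complete solution of (\ref{sol}) with bounded curvature.

(i) If $\lambda\neq0$, then $(M,g)$ is Euclidean space and, up to a translation and an
additive constant, $f=\lambda|\mathbf{x}|^{2}/2$.

(ii) If $\lambda=0$, then either $f$ is constant and $C=0$, or $M=\Sigma\times\mathbb{R}$,
$f$ is the coordinate on $\mathbb{R}$, and
\begin{equation}\label{model}
g=w^{2}(h+df^{2}),\qquad F=w+\frac{i}{2}\kappa\quad\mbox{is holomorphic on }\Sigma .
\end{equation}
Here $(\Sigma,h)$ is an oriented surface with Gauss curvature $\kappa$, and $w$ is a positive
function on $\Sigma$.

(iii) Conversely, every metric of the form (\ref{model}) is a steady gradient soliton, and it
is locally conformally flat if and only if $F$ is constant. Let $F$ be any non-constant
holomorphic function on a Riemann surface, with values in a compact subset of the quadrant
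$\{\mathrm{Re}\,F>0,\ \mathrm{Im}\,F<0\}$. Then $F$ arises from a complete soliton
(\ref{model}) whose curvature is bounded together with all its covariant derivatives.
\end{Thm}

As in work on gradient Ricci solitons (see for instance \cite{CC}), we study the level
surfaces of $f$. The main point is that the equations on these surfaces are overdetermined.
They have a first order compatibility condition, equation (\ref{dx}) below, which can be
exploited in the region where $|\nabla f|$ approaches its supremum.

The paper is organized as follows. Section 2 collects the identities satisfied by a gradient
soliton. In section 3, we construct the solitons of part (iii). Section 4 contains the a
priori estimates. Section 5, the longest, proves parts (i) and (ii). We close with a summary
and some open questions. The tensor computations and an elementary lemma on ordinary
differential equations are left to the appendices.

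\section{Gradient Cotton solitons}

Indices refer to a positive orthonormal frame, and
$[\nabla_{i},\nabla_{j}]V_{k}=R_{ijkl}V_{l}$. We write $\cR$ for the scalar curvature and
\[
S=Ric-\frac{1}{4}\cR g,\qquad (\crl T)_{ij}=\epsilon_{imn}\nabla_{m}T_{nj},\qquad C=\crl S .
\]
The tensor $C$ is symmetric, traceless and divergence free, and as a covariant tensor it obeys
$C(w^{2}g)=w^{-1}C(g)$ for positive functions $w$. A star denotes an unspecified contraction,
and $c$ a positive constant that may change from line to line.

Put $X=\nabla f$ and $N=|X|$. Equation (\ref{sol}) is preserved by the scaling
$(g,f,\lambda)\to(c^{2}g,c^{-1}f,c^{-3}\lambda)$, under which $N\to c^{-2}N$. It is also
preserved by reversing the orientation together with the signs of $f$ and $\lambda$. Its trace
and divergence give
\begin{equation}\label{basic}
\Delta f=3\lambda,\quad Ric(X)=0,\quad \Delta X=0,\quad \Delta N^{2}=2|C|^{2}+6\lambda^{2}.
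\end{equation}
[These hold for the gradient solitons of any traceless, divergence free tensor; compare
\cite{Gri,CG}.] With $W_{i}=\epsilon_{imn}R_{mj}C_{nj}$, one further has
\begin{eqnarray}
\fl X\cdot\nabla\cR=-2\lambda\cR-2R_{ij}C_{ij},\qquad CX=W-\frac{1}{4}\nabla\cR\times X,
\qquad \dv W=|C|^{2},\label{W}\\
\fl \Delta C_{pj}=\epsilon_{jlq}X_{l}C_{pq}
+\frac{1}{4}(X_{p}\nabla_{j}\cR-g_{pj}X\cdot\nabla\cR)-\lambda R_{pj}+(Ric*C)_{pj}.\label{lapC}
\end{eqnarray}
These and the remaining formulas of this section are derived in appendix A.

Where $X\neq0$, put $L=1/N$ and $n=LX$. We identify vectors $V$ tangent to a level surface of
$f$ with complex numbers, using an orthonormal frame in which $JV=n\times V$ is multiplication
by $i$. A symmetric traceless endomorphism then acts as $V\mapsto T\bar{V}$, and we identify it
with the complex number $T$. Since $Ric(n)=0$, the Ricci tensor and the shape operator
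$KV=\nabla_{V}n$ are described by
\[
Ric(V)=kV+P\bar{V},\qquad KV=mV+\sigma\bar{V},
\]
where $k=\cR/2$ and $m$ are real. Let $D$ be the derivative along $n$, projected to the level
surfaces. Following \cite{NP}, let $\eth=\nabla^{\Sigma}_{1}+i\nabla^{\Sigma}_{2}$ and
$\ethb=\nabla^{\Sigma}_{1}-i\nabla^{\Sigma}_{2}$, where $\nabla^{\Sigma}$ is the connection of
the level surface. Finally, set
\[
a=\eth\log N=\nabla_{n}n,\qquad \mu=\eth m,\qquad \zeta=k+iN,\qquad Z=P\bar{\sigma}=x+iy .
\]
The soliton equation implies
\begin{eqnarray}
\eth k=2(\bar{\zeta}a+P\bar{a}),\qquad \ethb P=ka+P\bar{a},\qquad \ethb\sigma=\mu,\label{tang}\\
Nm=\lambda+y,\qquad DN=\lambda-2y,\qquad Dk=-2km-2x,\label{norm}\\
DP=-mP-\zeta\sigma,\label{DP}\\
Dm+m^{2}+|\sigma|^{2}=\frac{1}{2}(\ethb a-|a|^{2})=-\frac{N}{2}\Delta_{\Sigma}L,\label{Dm}\\
D\sigma+2m\sigma+P=\frac{1}{2}(\eth a-a^{2})=-\frac{N}{2}\eth^{2}L,\label{Dsigma}\\
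Da=-2\mu+(m-6\lambda L)a-\sigma\bar{a}.\label{Da}
\end{eqnarray}
The Gauss curvature of a level surface is $K_{\Sigma}=k+m^{2}-|\sigma|^{2}$. Regarding $a$,
$\sigma$ and $P$ as tensors, we also have
\begin{eqnarray}
C=y(g-3n\otimes n)+N\sigma+N(a\otimes n+n\otimes a),\qquad P=LJ\crl C,\label{Ccomp}\\
\dv_{\Sigma}\big((1+LJP)\nabla^{\Sigma}L\big)=0.\label{divL}
\end{eqnarray}
Both $\eth k$ and $Dk$ are prescribed by (\ref{tang}) and (\ref{norm}). They are compatible
only if
\begin{equation}\label{dx}
\eth x=(k-2iN)\mu+2P\bar{\mu}+\beta a+\beta'\bar{a},
\end{equation}
where $\beta=(6\lambda L-m)k+3x+i(4y-\lambda)$ and $\beta'=\bar{\zeta}\sigma+(6\lambda L-3m)P$.
The first equation of (\ref{norm}) gives the companion formula
\begin{equation}\label{dy}
\eth y=N\mu+(\lambda+y)a .
\end{equation}

\section{Solitons from holomorphic functions}\label{holo}

Let $(\Sigma,h)$ be an oriented surface with Gauss curvature $\kappa$, and give
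$\Sigma\times\mathbb{R}$ the product orientation. The metric $h+df^{2}$ has
$S=\frac{1}{2}\kappa(h-df^{2})$. By (\ref{cod}), the only non-zero components of its Cotton
tensor are $C(JV,\partial_{f})=\frac{1}{2}d\kappa(V)$, with $V$ tangent to $\Sigma$. [This is
the simplest case of the Kaluza--Klein reduction in \cite{GIJP}.] Let $w>0$ be a function on
$\Sigma$. For $g=w^{2}(h+df^{2})$, both $C$ and $\nabla^{2}f$ have only mixed components, namely
\[
C(JV,\partial_{f})=\frac{d\kappa(V)}{2w},\qquad
\nabla^{2}f(JV,\partial_{f})=-\frac{dw(JV)}{w}.
\]
Hence $\nabla^{2}f=C$ if and only if $d\kappa=-2\,dw\circ J$. These are the Cauchy--Riemann
equations for $F=w+i\kappa/2$. Moreover, $C$ vanishes exactly where $dF$ does.

Now let $F$ be as in the last part of (iii), and put $w=\mathrm{Re}\,F$ and
$\kappa=2\,\mathrm{Im}\,F$. Since $F$ is bounded and non-constant, $\Sigma$ has a complete
conformal metric $h_{0}$ of curvature $-1$. The metric $h=e^{2\phi}h_{0}$ has curvature
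$\kappa$ when
\begin{equation}\label{liou}
\Delta_{h_{0}}\phi=|\kappa|e^{2\phi}-1 .
\end{equation}
This is the classical problem of prescribing negative curvature \cite{AM,BK}. The constants
$\phi_{-}=-\frac{1}{2}\log\sup|\kappa|$ and $\phi_{+}=-\frac{1}{2}\log\inf|\kappa|$ are an
ordered pair of sub- and supersolutions. Solving on an exhaustion of $\Sigma$ and passing to a
limit gives a solution with $\phi_{-}\leq\phi\leq\phi_{+}$. By Cauchy's estimates on the
universal cover, all $h_{0}$-derivatives of $F$ are bounded. By interior elliptic estimates, so
are those of $\phi$. Thus $g$ is uniformly equivalent to $h_{0}+df^{2}$, hence complete, and its
curvature is bounded with all derivatives. This proves (iii).

We record three consequences. First, for non-constant $F$, the function $F$ is determined by
the metric. Indeed, two steady potentials differ by a function with parallel gradient $Y$. If
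$Y\neq0$, then $Y$ spans the kernel of $Ric$ wherever $g$ is not flat. So $n$ is parallel on an
open set, where $a=0$ and $w$ is locally constant, a contradiction. Hence isometries preserve
$f$ up to sign and a constant, and therefore they preserve $w=L$ and $\kappa$. In particular
none of these solitons is homogeneous. Taking for $F$ the inclusion map of a simply connected
domain with compact closure in the quadrant, we obtain one soliton on $\mathbb{R}^{3}$ for each
such domain, and no two of them are isometric.

Second, pulling $g$ back by the flow of $X/2=\partial_{f}/(2w^{2})$ gives the eternal Cotton flow
\begin{equation}
g(t)=w^{2}\Big(h+\big(df+\frac{t}{2}\,d(w^{-2})\big)^{2}\Big),\qquad t\in\mathbb{R}.
\end{equation}
Take $F=1-i/2+\delta F_{1}$, with $F_{1}$ bounded, holomorphic and non-constant on the disc.
Then $\phi_{\pm}=O(\delta)$, and (\ref{liou}) shows that $g(0)$ is $O(\delta)$-close to
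$H^{2}\times\mathbb{R}$ in every uniform $C^{j}$ norm. Yet $\sup|C|$ is a positive constant along
the flow.

Third, every non-compact orientable surface occurs as $\Sigma$. It can be immersed in the plane
\cite{GN}, hence smoothly in a small disc in the quadrant, and the immersion is holomorphic for
the induced complex structure.

\section{A priori estimates}

Where $X\neq0$, the first two identities in (\ref{W}) determine $\nabla\cR$ algebraically:
\begin{equation}\label{gradR}
\nabla\cR=-2L(\lambda\cR+R_{ij}C_{ij})n+4L\,n\times W-4n\times Cn .
\end{equation}
Substituting in (\ref{lapC}), we obtain
\begin{equation}\label{ell}
\Delta C=\mathcal{A}C+\mathcal{B},\qquad
(\mathcal{A}T)_{pj}=\epsilon_{jlq}X_{l}T_{pq}-n_{p}(n\times TX)_{j}.
\end{equation}
Here $\mathcal{B}$ is linear in $Ric\otimes C$ and $\lambda Ric$, with coefficients polynomial in
$n$. The coefficient $\mathcal{A}$ may be unbounded. However, it is homogeneous of degree one in
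$X$, and $\langle\mathcal{A}T,T\rangle=0$ for every symmetric $T$.

\begin{Lem}\label{analytic}
On $\{X\neq0\}$, the metric and $f$ are real analytic in harmonic coordinates.
\end{Lem}
\begin{proof}
We argue as in \cite{DK}, regarding $g$, $X$, $S$ and $C$ as separate unknowns. They satisfy the
equation expressing $Ric$ through $g$ in harmonic coordinates, the equation $\Delta X=0$,
equation (\ref{ell}), and the general identity
$\Delta S=\frac{1}{4}\nabla^{2}\cR-\crl C+Ric*Ric$. By (\ref{gradR}), $\nabla^{2}\cR$ involves at
most first derivatives of the unknowns. This is an analytic second order system whose principal
symbol is triangular, with non-zero multiples of $|\xi|^{2}$ on the diagonal. Smooth solutions of
analytic elliptic systems are analytic \cite{Mor}.
\end{proof}

From now on $g$ is complete with bounded curvature. Local estimates are made after pulling back
by the exponential map to a ball of fixed radius. On such a ball there are harmonic coordinates
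of uniform size with uniform $C^{1}$ control of the metric \cite{JK}, so no bound on the
injectivity radius is needed.

\begin{Lem}\label{bounds}
$C$ is bounded on $M$. For every $\delta>0$, each covariant derivative of $C$ and of $Ric$ is
bounded on $\{N\geq\delta\}$.
\end{Lem}
\begin{proof}
Since $\dv W=|C|^{2}$ and $|W|\leq c|C|$, a cut-off function $\chi$ satisfies
$\int\chi^{2}|C|^{2}\leq c\int|\nabla\chi|^{2}$. So $u=(1+|C|^{2})^{1/2}$ is uniformly bounded in
$L^{2}$ on our balls. Contract (\ref{lapC}) with $C$, and note that
$CX\cdot\nabla\cR=W\cdot\nabla\cR=\dv(\cR W)-\cR|C|^{2}$. This gives
\[
\Delta u\geq\frac{\langle C,\Delta C\rangle}{u}
\geq\dv\Big(\frac{\cR W}{4u}\Big)+\frac{\cR W}{4u^{2}}\cdot\nabla u-cu .
\]
The two vector fields on the right are bounded. The local maximum estimate for subsolutions
\cite[Theorem 8.17]{GT} bounds $u$ in terms of its local $L^{2}$ norm. Hence $C$, $\nabla X$ and
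$\nabla N$ are bounded. In particular, a ball of fixed radius about a point of
$\{N\geq\delta\}$ lies in $\{N\geq\delta/2\}$.

Let $j\geq1$, and suppose that $C,\ldots,\nabla^{j-1}C$ are bounded on every $\{N\geq\delta\}$.
Then the derivatives of $n$, $L$ and $\mathcal{A}$ of orders $1,\ldots,j$ are bounded there. From
$Ric=k(g-n\otimes n)+P$, (\ref{Ccomp}) and (\ref{gradR}), we find successively for
$l=1,\ldots,j$ that $|\nabla^{l}Ric|\leq c(1+|\nabla^{j}C|+|\nabla^{j+1}C|)$. Differentiate
(\ref{ell}) $j$ times and contract with $\nabla^{j}C$. The term in which $\mathcal{A}$ is not
differentiated drops out, leaving
\[
\Delta|\nabla^{j}C|^{2}\geq|\nabla^{j+1}C|^{2}-c(1+|\nabla^{j}C|^{2}).
\]
The same inequality holds with $j-1$ in place of $j$. Therefore, for a large constant $c'$,
\[
\Delta\big(\chi^{2}|\nabla^{j}C|^{2}+c'|\nabla^{j-1}C|^{2}\big)\geq|\nabla^{j}C|^{2}-c ,
\]
and the maximum principle on a ball bounds $\nabla^{j}C$ at its centre. This completes the
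induction, and the bounds for $Ric$ follow.
\end{proof}

\section{Classification of complete solitons}

\subsection{Shrinking and expanding solitons}

By scaling and a choice of orientation we take $\lambda=1$. Since $\Delta N^{2}\geq6$, the
Omori--Yau maximum principle \cite{Yau} shows that $N$ is unbounded. We first show that the
region where $N$ is large is very nearly a cone. We then show that $a=0$ there, and finally
follow the gradient lines back to the zeros of $X$.

\medskip\noindent\textit{Step 1: Decay.}
Write $T=\cO(N^{-p})$ if $T$ and each of its covariant derivatives is $O(N^{-p})$ on
$\{N\geq N_{0}\}$, where $N_{0}$ is large and fixed. Call $T$ \emph{negligible} if this holds for
all $p$. By lemma \ref{bounds} and (\ref{Ccomp}), we have $k=\cO(1)$ and $L,m,P=\cO(N^{-1})$.
Eliminating $\mu$ between (\ref{dx}) and (\ref{dy}) gives
\begin{equation}\label{aZ}
\fl \eth x+(2i-kL)\eth y-2LP\,\ethb y
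=\big(i+(6L-2m)k+3x+6iy\big)a+(\beta'-2mP)\bar{a}.
\end{equation}
Suppose that $P=\cO(N^{-p})$ for some $p\geq1$. Then $\sigma=\cO(N^{-p-1})$ by (\ref{DP}), so
$Z=\cO(N^{-2p-1})$. The right hand side of (\ref{aZ}) is $ia+\cO(N^{-1})*a$, so
$a=\cO(N^{-2p-1})$. Now (\ref{Ccomp}) gives $C=\cO(N^{-p})$ and $P=\cO(N^{-p-1})$. By induction,
$C$, $P$, $\sigma$, $Z$ and $a$ are negligible.

\medskip\noindent\textit{Step 2: The level surfaces.}
As $\nabla X$ is bounded, $X$ has a global flow $\Phi_{t}$. We may assume $|DN-1|\leq1/2$ on
$\{N\geq N_{0}\}$. Let $\Gamma$ be a component of $\{N=N_{0}\}$. Then
$E=\bigcup_{t\geq0}\Phi_{t}(\Gamma)$ is a component of $\{N\geq N_{0}\}$. Along the flow,
$\partial_{t}\log N=1-2y$ and $\partial_{t}\Phi_{t}^{*}g=2\Phi_{t}^{*}(g+C)$. Hence, on $\Gamma$,
both $N\circ\Phi_{t}$ and $|d\Phi_{t}|$ are comparable to $e^{t}$.

A function on $E$ with negligible differential is the sum of a constant and a negligible
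function. Indeed, it converges along each flow line faster than any power of $N$. The limit is
the same for all flow lines, because the image of a path in $\Gamma$ under $\Phi_{t}$ has length
$O(e^{t})$. This applies to $N^{2}-2f$, whose gradient is $2CX$. It also applies to $N^{2}k$, by
(\ref{tang}) and $D(N^{2}k)=-6Nky-2N^{2}x$. After adding a constant to $f$, we conclude that
\[
N^{2}-2f\quad\mbox{and}\quad N^{2}K_{\Sigma}-\kappa_{0}\quad\mbox{are negligible on }E,
\]
for some constant $\kappa_{0}$.

For large $r$, the surface $\Sigma_{r}=E\cap\{f=r^{2}/2\}$ meets each flow line in $E$ once. It
is connected and closed in $M$, hence complete. The Gauss curvature of
$\gamma_{r}=r^{-2}g|_{\Sigma_{r}}$ tends to $\kappa_{0}$ uniformly, with all derivatives. If the
surfaces are identified along the flow lines, the induced metric has $f$-derivative
$2L^{2}(g+C)$. So $\partial_{r}\gamma_{r}$ has $\gamma_{r}$-norm $O(r^{-2})$, and the metrics
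$\gamma_{r}$ are uniformly equivalent to one another.

\medskip\noindent\textit{Step 3: $a=0$ on $\Sigma_{r}$ for all large $r$.}
Suppose first that $\kappa_{0}=0$. Apply Bishop's area comparison to $\gamma_{r'}$ and let
$r'\to\infty$. This shows that $\gamma_{r}$ has at most quadratic area growth. On $\Sigma_{r}$,
the function $L$ is bounded and $L|P|\leq1/2$. Testing (\ref{divL}) against $\chi^{2}L$ gives
$\int\chi^{2}|\nabla^{\Sigma}L|^{2}\leq c\int|\nabla^{\Sigma}\chi|^{2}$. With logarithmic
cut-off functions the right hand side tends to zero, so $a=0$.

Now let $\kappa_{0}\neq0$. By (\ref{aZ}) it suffices to show that $Z\equiv0$ on $\Sigma_{r}$ for
large $r$. In the rest of this step, derivatives refer to $\gamma_{r}$, and $o(1)$ denotes a
real-linear coefficient which tends to zero uniformly with all derivatives. Up to negligible
terms, $L=m=1/r$ and $k=(\kappa_{0}-1)/r^{2}$. Thus (\ref{aZ}) reads
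\begin{equation}\label{logN}
\nabla\log N=2\nabla y-J\nabla x+o(1)\nabla Z .
\end{equation}
Insert this into $\dv(J\nabla\log N)=0$, and into (\ref{divL}), which has the form
$\dv((1+o(1))\nabla\log N)=0$. The result is the elliptic system
\begin{equation}\label{lapZ}
\Delta Z=\dv(o(1)\nabla Z).
\end{equation}
On the other hand, (\ref{tang}) implies that where $Z\neq0$,
\begin{equation}\label{laplog}
\Delta\log Z=4K_{\gamma_{r}}+\dv\big(Z^{-1}o(1)\nabla Z\big).
\end{equation}
This is the identity (\ref{logZ}) of appendix A, in which $a$ and $\mu$ have been expressed
through $\nabla Z$ by (\ref{logN}) and (\ref{dy}), and in which $P$ and $\sigma$ are negligible.

Suppose that $Z\not\equiv0$ on $\Sigma_{r}$ for a sequence $r\to\infty$. Choose
$p_{r}\in\Sigma_{r}$ with $|Z(p_{r})|\geq\frac{1}{2}\sup_{\Sigma_{r}}|Z|$, and pull back to a
small fixed disc by the exponential map at $p_{r}$. The metrics converge smoothly to a metric
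$e^{2\phi}|dz|^{2}$ of curvature $\kappa_{0}$. By interior estimates for (\ref{lapZ}), a
subsequence of $Z/|Z(p_{r})|$ converges smoothly to a function $Y$ that does not vanish near the
centre. There $\Delta Y=0$ and, by (\ref{laplog}), $\Delta\log Y=4\kappa_{0}$. Consequently
\[
\partial_{z}Y\,\partial_{\bar{z}}Y=-\kappa_{0}e^{2\phi}Y^{2}\neq0 .
\]
The factors on the left are holomorphic and antiholomorphic, respectively. Applying
$\Delta\log$ gives $0=-2\kappa_{0}+8\kappa_{0}$, a contradiction.

\medskip\noindent\textit{Step 4: Conclusion.}
Let $\Omega$ be the component of $\{X\neq0\}$ containing $E$. By lemma \ref{analytic}, $a=0$ on
$\Omega$, so the integral curves of $n$ are geodesics. Take a maximal one that enters $E$, with
arclength $\tau\in(\tau_{0},\infty)$, and let $A>0$ solve $A'=mA$ along it. By (\ref{norm}) and
(\ref{Dm}),
\[
A''=-|\sigma|^{2}A,\qquad (A^{3}y)'=-A^{3}N|\sigma|^{2}.
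\]
Thus $A$ is concave, and it is increasing because $m>0$ for large $\tau$. Being positive, it can
only be defined on an interval with $\tau_{0}>-\infty$. By completeness the curve ends at a zero
of $X$, so $N\leq c(\tau-\tau_{0})$.

Since $A$ grows at most linearly and $y$ is negligible, $A^{3}y\to0$ as $\tau\to\infty$. Hence
$y\geq0$, and $m\geq1/N\geq1/(c(\tau-\tau_{0}))$. It follows that $A\to0$ as $\tau\to\tau_{0}$.
As $y$ is bounded, the monotone function $A^{3}y$ tends to zero at both ends. Therefore
$y=\sigma=0$ along the curve.

We have shown that $C=0$ on $E$, and hence on $\Omega$. At a boundary point of $\Omega$ we have
$X=0$ and $\nabla X=g$, so such a point is an isolated zero of $X$. The closure of $\Omega$ is
therefore open, and equals $M$. Thus $\nabla^{2}f=g$ on $M$. A complete manifold carrying such a
function is Euclidean \cite{Tas}, and (i) is proved.

\subsection{Steady solitons}

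Let $\lambda=0$ and let $f$ be non-constant. Steps 1 to 5 show that $\sigma$ vanishes on some
non-empty open subset of $\{X\neq0\}$, and step 6 deduces (ii). The idea is that, on suitable
gradient lines, $\sigma$ nearly solves $D^{2}\sigma=\zeta\sigma$ with $\zeta$ nearly constant.
Since $\mathrm{Im}\,\zeta=N>0$, such an equation has no non-zero bounded solution. The precise
statement, proved in appendix B, is the following.

\begin{Lem}\label{ode}
Given $c_{1}$, there are $\delta,\nu_{0},c>0$ with this property. Let $\zeta,\sigma$ be complex
functions on $[\tau_{-},\tau_{+}]$, and put $\varrho=|\sigma|+|\sigma'|$. Suppose that
$|\zeta|\leq c_{1}$, $\mathrm{Im}\,\zeta\geq1/2$, $|\zeta'|\leq\delta$, and
$|\sigma''-\zeta\sigma|\leq\delta\varrho+\theta$ for a constant $\theta\geq0$. Then
\[
\varrho(\tau)\leq c\theta
+c\big(e^{-\nu_{0}(\tau-\tau_{-})}+e^{-\nu_{0}(\tau_{+}-\tau)}\big)\max\varrho .
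\]
\end{Lem}

In steps 1 to 5 we may assume that $C$ vanishes on no open subset of $\{X\neq0\}$, since
otherwise $\sigma$ vanishes there too. By (\ref{basic}) and the strong maximum principle, $N$
then has no maximum. On $\{X\neq0\}$ define
\[
v=L-\inf L>0,\qquad U_{t}=\{v\leq t\},\qquad q=L^{2}|\nabla C|+L^{3}|C|^{2}.
\]
The function $q$ is scale invariant, and every $U_{t}$ contains points with $q>0$.

\medskip\noindent\textit{Step 1: Estimates for small $v$.}
If $N$ is unbounded, then $v=L$, and lemma \ref{bounds} gives $q\leq cv^{2}$ on $U_{1}$. If $N$
is bounded, we claim that on $U_{1}$
\begin{equation}\label{harn}
q\leq cv^{1/2},\qquad |\nabla v|\leq cv,\qquad |Dv|\leq cv^{5/4}.
\end{equation}
The positive function $\omega=\sup N^{2}-N^{2}$ is comparable to $v$ and satisfies
$\Delta\omega=-2|C|^{2}$. On a ball of fixed radius about $p\in U_{1}$, the weak Harnack
inequality \cite[Theorem 8.18]{GT} gives $\int\omega\leq c\,\omega(p)$. Testing the equation
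against a cut-off function gives $\int|C|^{2}\leq c\,\omega(p)$ on a smaller ball. For
$\lambda=0$, (\ref{ell}) is a homogeneous linear system for $C$, whose coefficients here have
bounded derivatives. Interior estimates, first for $C$ and then for $\omega$, give
$|\nabla^{j}C|^{2}+|\nabla^{j}v|\leq c_{j}v$ for all $j$. This proves the first two bounds.

Next, $DL=2mL$, so (\ref{Dm}) and (\ref{divL}) give
\[
D^{2}v=2L(m^{2}-|\sigma|^{2})+\dv_{\Sigma}(LJP\nabla^{\Sigma}L)\leq c_{2}v^{3/2}.
\]
Follow an integral curve of $\pm n$ in the direction in which $v$ decreases. As long as $v$
decreases, $(Dv)^{2}-\frac{4}{5}c_{2}v^{5/2}$ is non-decreasing. If this quantity were positive at
the start, $v$ would decrease at a definite rate and reach zero. This proves the third bound.

\medskip\noindent\textit{Step 2: Choice of base points.}
We use a point selection argument of the kind familiar from \cite{Per}. Put
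$\eta=\min(v,Lq^{1/2})$. We claim that every $U_{t}$ with $t\leq1/2$ contains a point $p$ such that
\begin{equation}\label{pick}
q(p)>0,\qquad q\leq16\,q(p)\quad\mbox{on }U_{v(p)+\eta(p)}.
\end{equation}
Otherwise, starting from any $p_{0}\in U_{t}$ with $q(p_{0})>0$, we can choose points with
$v(p_{l+1})\leq v(p_{l})+\eta(p_{l})$ and $q(p_{l+1})>16\,q(p_{l})$, as long as $p_{l}\in U_{t}$.
Since $q$ is bounded on $U_{1}$, there is a first index $I$ with $v(p_{I})>t$. The bound
$\eta\leq v$ gives $v(p_{I-l})\geq2^{-l}t$, and the bound $\eta\leq cq^{1/2}$ gives
$\eta(p_{I-l})\leq c4^{-l}$. Hence $v(p_{0})\geq2^{-l}t-c4^{-l}$ for all $l\geq0$, with $c$
independent of $p_{0}$. [For $l>I$ this follows from $v(p_{0})\geq2^{-I}t$.] Fix $l$ so that the
right hand side is positive. Since $v(p_{0})$ can be taken arbitrarily small, we have a
contradiction.

Take a sequence of points $p$ satisfying (\ref{pick}) with $v(p)\to0$. For each of them, rescale
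the soliton so that $N(p)=1$. From now on, constants are uniform along this sequence, and
$o(\cdot)$ refers to it. If $N$ was bounded, the scale factors converge and (\ref{harn})
persists. If $N$ was unbounded, then after rescaling $v(p)=1$ and $\sup_{M}|k|=o(1)$. In the
rescaled soliton, write
\[
s=q(p),\qquad \eta=\eta(p)=\min(v(p),s^{1/2}),\qquad B_{\alpha}=\{|L-1|\leq\alpha\eta\}.
\]
In both cases, step 1 and (\ref{pick}) give $s=o(1)$, $s^{2}\leq c\eta$, and
\begin{equation}\label{band}
|\nabla C|+|C|^{2}\leq cs,\qquad |\nabla L|\leq c\eta\qquad\mbox{on }B_{1}.
\end{equation}
So $B_{1}$ contains a neighbourhood of fixed radius of $B_{1/2}$, and $B_{1/4}$ contains a ball
of fixed radius about $p$. The bounds of lemma \ref{bounds} hold uniformly on $B_{1}$.

\medskip\noindent\textit{Step 3: Estimates on $B_{1/2}$.}
We now write $T=\cO(s)$ if $T$ and each of its derivatives is $O(s)$ on $B_{1/2}$, and similarly
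for other bounds. We have $\nabla X=C$. By (\ref{Ccomp}) and (\ref{gradR}), $\nabla Ric$ is linear
in $(C,\nabla C,\nabla^{2}C)$. Differentiating (\ref{ell}), we see that the pair
$T=(\nabla C,C\otimes C)$ solves a homogeneous linear system
$\Delta T=\mathcal{C}_{1}*\nabla T+\mathcal{C}_{0}*T$, whose coefficients are bounded with all
derivatives on $B_{1}$. Interior estimates and (\ref{band}) give $T=\cO(s)$. Then (\ref{Ccomp}),
(\ref{DP}) and $m=Ly$ yield
\[
P,\ \sigma,\ \nabla a=\cO(s),\qquad Z,\ m,\ DL,\ D\zeta=\cO(s^{2}).
\]
Together with the last bound in (\ref{harn}) when $N$ is bounded, this shows that
\begin{equation}\label{slow}
|DL|=o(\eta)\qquad\mbox{on }B_{1/2}.
\end{equation}

We also need $|a|^{2}=o(s)$ on $B_{1/2}$. Start at a point where $|a|=a_{0}>0$. Along a curve on
which $|\nabla a|\leq cs$, we have $|a|\geq a_{0}/2$ for a length $a_{0}/(2cs)$. If $N$ is bounded,
follow the field $a/|a|$. Then $v$ decreases at the rate $L|a|$, so the curve stays in
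$U_{v(p)+\eta}$, where $|\nabla a|\leq cs$ by (\ref{pick}). Since $v>0$, we get
$a_{0}^{2}\leq cs\,v(p)$. If $N$ is unbounded, follow $Ja/|a|$ instead. Then $L$ is constant, and
by (\ref{tang}) $k$ decreases at a rate of at least $|a|$. So $a_{0}^{2}\leq cs\sup|k|$. In both
cases,
\begin{equation}\label{b}
b:=s+\sup_{B_{1/2}}|a|\quad\mbox{satisfies}\quad b^{2}=o(s),\qquad a=\cO(b).
\end{equation}

\medskip\noindent\textit{Step 4: Two inequalities for $\sigma$.}
Since $\lambda=0$, the quantities $x$, $y$, $m$, $K$, $\beta$ and $\beta'$ are real-linear in
$\sigma$, with coefficients $\cO(1)$. By (\ref{tang}), $\eth Z=\bar{\sigma}\eth P+P\bar{\mu}$.
Comparing this with (\ref{dx}) and (\ref{dy}) gives
$\bar{\zeta}\mu+P\bar{\mu}=\cO(b)*\sigma$. As $P$ is small, we can solve for $\mu$ and then use
(\ref{Da}):
\begin{equation}\label{mu}
\ethb\sigma=\mu=\cO(b)*\sigma,\qquad Da=\cO(b)*\sigma .
\end{equation}
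The same comparison for $\eth\bar{Z}=\bar{P}\eth\sigma+\sigma\eth\bar{P}$ now gives
$\bar{P}\eth\sigma=\cO(b)*\sigma$. Hence, on $B_{1/2}$,
\begin{equation}\label{freq}
|P|\,|\nabla^{\Sigma}\sigma|\leq cb|\sigma| .
\end{equation}
Next apply $D$ to (\ref{Dsigma}) and use (\ref{DP}):
\[
D^{2}\sigma-\zeta\sigma=mP-2D(m\sigma)-aDa+\frac{1}{2}\eth Da+\frac{1}{2}[D,\eth]a .
\]
By (\ref{mu}) and the commutation formula (\ref{commV}), we obtain on $B_{1/2}$
\begin{equation}\label{second}
|D^{2}\sigma-\zeta\sigma|\leq cb\,(|\sigma|+|D\sigma|+|\nabla^{\Sigma}\sigma|).
\end{equation}

\medskip\noindent\textit{Step 5: $\sigma=0$ near $p$.}
We apply lemma \ref{ode} twice along integral curves of $n$, in a $D$-parallel frame, with
$\varrho=|\sigma|+|D\sigma|$. By (\ref{slow}), a curve through a point of $B_{1/4}$ stays in
$B_{1/2}$ for a length that tends to infinity in both directions. The right hand side of
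(\ref{second}) is at most $cbs$. The lemma with $\theta=cbs$ gives
\begin{equation}\label{small}
\sup_{B_{1/4}}\varrho=o(s).
\end{equation}
Interpolating with $\sigma=\cO(s)$, we also get $\nabla\sigma(p)=o(s)$.

At $p$ we have $q=s$ and $|C|^{2}\leq cb^{2}=o(s)$, so $|\nabla C|=(1+o(1))s$. On the other hand,
$\nabla y$, $\nabla\sigma$ and $Da$ are $o(s)$ at $p$, and (\ref{Dm}) and (\ref{Dsigma}) give
$\ethb a=o(s)$ and $\eth a=2P+o(s)$. Differentiating the formula for $C$ in (\ref{Ccomp}), we find
$|\nabla C|\leq c|P|+o(s)$ at $p$. Hence $|P(p)|\geq3c_{0}s$ for a fixed $c_{0}>0$, far enough
along the sequence.

Let $p'$ be any point of $B_{1/8}$ with $|P(p')|\geq2c_{0}s$. Such points fill a neighbourhood of
$p$. Consider any segment of the integral curve of $n$ through $p'$ which lies in
$B_{1/4}\cap\{|P|\geq c_{0}s\}$. On it, (\ref{freq}), (\ref{second}) and (\ref{b}) give
\[
|D^{2}\sigma-\zeta\sigma|\leq c\,(b+b^{2}/s)\varrho=o(1)\varrho .
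\]
The lemma with $\theta=0$ and (\ref{small}) give $\int|\sigma|\,d\tau=o(s)$, whatever the length of
the segment. Since $|DP|\leq c|\sigma|$ and $|DL|\leq cs|\sigma|$, along the segment $P$ changes by
$o(s)$ and $L$ changes by $o(s^{2})=o(\eta)$. So, far enough along the sequence, the curve never
leaves $B_{1/4}\cap\{|P|\geq c_{0}s\}$, and by completeness it is defined for all $\tau$. Letting
$\tau_{\pm}\to\pm\infty$ in the lemma gives $\sigma(p')=0$.

\medskip\noindent\textit{Step 6: Conclusion.}
By lemma \ref{analytic}, $\sigma=0$ on a component $\Omega$ of $\{X\neq0\}$. There $y=m=0$, so
$DL=0$ and the level surfaces are totally geodesic. By (\ref{Dm}) and (\ref{Dsigma}), the Hessian
of $L$ on these surfaces is $-LP$. Thus $|L''|\leq cL$ along their geodesics. So $L$ stays finite,
and these geodesics never leave $\Omega$. Hence a component $(\Sigma,\gamma)$ of a level surface
in $\Omega$ is complete.

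The vector field $Ln$ satisfies $df(Ln)=1$. It is complete in $\Omega$, because $L$ is constant on
its orbits. Its flow defines an injective local isometry from
$(\Sigma\times\mathbb{R},\gamma+L^{2}df^{2})$ to $M$. This warped product is complete, so the map
is onto. With $w=L$ and $h=w^{-2}\gamma$, the computation in section \ref{holo} shows that
$w+i\kappa/2$ is holomorphic. This proves (ii), and with it the theorem.

\section{Conclusions}

We have solved the gradient Cotton soliton equation for complete metrics of bounded curvature.
For $\lambda\neq0$, the only solution is the Gaussian on flat space. For $\lambda=0$, every
solution with non-constant potential is described by a holomorphic function $F$. Constant $F$
gives the fixed points $\mathbb{R}^{3}$, $S^{2}\times\mathbb{R}$ and $H^{2}\times\mathbb{R}$ of
\cite{KST}, and quotients of them. Non-constant $F$ gives inhomogeneous eternal solutions of the
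flow.

It follows that a 3-manifold carries a complete gradient soliton of bounded curvature with
$C\not\equiv0$ if and only if it is the product of a non-compact orientable surface and a line.
The Riemann surfaces that occur as $\Sigma$ are exactly those with a non-constant bounded
holomorphic function. Indeed, $1/(1+F)$ is such a function, and conversely any such function can
be moved into the quadrant by adding a constant.

Some questions remain open. The curvature bound is used throughout sections 4 and 5, and we do
not know whether (i) and (ii) hold without it. The quadrant condition in (iii) is sufficient for
existence, but we have not characterized all the functions $F$ that come from complete solitons.
Finally, the method rests on the identity $Ric(\nabla f)=0$, so the classification of non-gradient
solitons, such as the one on the Heisenberg group, will need a different argument.

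\appendix

\section{Computation of the structure equations}

Differentiating $Ric(X)=0$ gives $(\nabla_{m}R_{nj})X_{j}=-R_{nj}(C_{mj}+\lambda g_{mj})$. The
trace of this is the first identity in (\ref{W}), and its contraction with $\epsilon_{imn}$ gives
the second. The third is the divergence of the second.

Let $G=Ric-\frac{1}{2}\cR g$. In three dimensions
$R_{mnjl}=-\epsilon_{mnp}\epsilon_{jlq}G_{pq}$, so the curl of (\ref{sol}) is
\begin{equation}\label{curlC}
(\crl C)_{ij}=-\epsilon_{jlq}X_{l}G_{iq}.
\end{equation}
Take the curl once more, and use
\begin{eqnarray*}
\crl\crl C=-\Delta C+Ric*C,\qquad
\epsilon_{pmi}\epsilon_{jmq}G_{iq}=-R_{pj},\\
(\crl G)_{pq}=C_{pq}-\frac{1}{4}\epsilon_{pmq}\nabla_{m}\cR .
\end{eqnarray*}
The result is (\ref{lapC}).

We turn to the level surfaces. Since $Gn=-kn$ and the tangential part of $G$ is $P$, equation
(\ref{curlC}) says that $\crl C=-NJP$. The tangential part of $\nabla^{2}f$ is $NK$, its mixed part
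is $Na$, and its normal part is $DN=3\lambda-2Nm$. The definition of $C$ is equivalent to
\begin{equation}\label{cod}
(\nabla_{U}S)V-(\nabla_{V}S)U=C(U\times V).
\end{equation}
Here $Sn=-\frac{1}{2}kn$, and the tangential part of $S$ is $P+\frac{1}{2}k$. For $U=n$ and
tangential $V$, the normal and tangential parts of (\ref{cod}) are, in operator notation,
\[
\frac{1}{2}\nabla^{\Sigma}k=(k+P)a-NJa,\qquad DP+\frac{1}{2}Dk+(k+P)K=(NK-\lambda)J .
\]
The first is the formula for $\eth k$. It can be rewritten as
$\nabla^{\Sigma}(kL^{2})=2(J-LP)\nabla^{\Sigma}L$, and applying $\dv_{\Sigma}J$ gives
(\ref{divL}). The antilinear part of the second is (\ref{DP}), and its complex linear part is
\[
\frac{1}{2}Dk+km+P\bar{\sigma}=i(Nm-\lambda).
\]
This yields (\ref{norm}), and then (\ref{Ccomp}).

In complex notation, the divergence of a symmetric traceless tensor is $\ethb$ of it. The other
two equations in (\ref{tang}) are then the tangential part of the contracted Bianchi identity and
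the Codazzi equation. The Jacobi operator of $n$ is $P$, so the Riccati equation of the foliation,
whose lapse is $L$, reads $DK+K^{2}+P=-N\,\mathrm{Hess}_{\Sigma}L$. Its trace and traceless parts
are (\ref{Dm}) and (\ref{Dsigma}).

For a function $u$, the symmetry of the Hessian gives
\begin{equation}\label{comm}
D\eth u=\eth Du-aDu-m\eth u-\sigma\ethb u .
\end{equation}
For a tangential vector field $V$ there is an additional term from the curvature of the projected
connection. The components of the Riemann tensor with exactly one normal index vanish, because
$Ric(n)=0$. Therefore
\begin{equation}\label{commV}
[D,\nabla^{\Sigma}]V=a*DV+K*\nabla^{\Sigma}V+a*K*V .
\end{equation}
Taking $u=\log N$ in (\ref{comm}) gives (\ref{Da}). Taking $u=k$ gives
\begin{eqnarray*}
\frac{1}{2}D\eth k=-k\mu-\eth x+(-2km+3iNm+x-\bar{Z})a-(3mP+\zeta\sigma)\bar{a}.
\end{eqnarray*}
On the other hand, applying $D$ to $\bar{\zeta}a+P\bar{a}$ and using (\ref{norm}), (\ref{DP}) and
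(\ref{Da}) gives
\begin{eqnarray*}
\frac{1}{2}D\eth k=-2\bar{\zeta}\mu-2P\bar{\mu}+(-km+iNm-6\lambda Lk+3i\lambda-2x-Z)a\\
\qquad\qquad-(2k\sigma+6\lambda LP)\bar{a}.
\end{eqnarray*}
Equating the two expressions and using $Nm=\lambda+y$, we obtain (\ref{dx}).

Finally, write the metric of a level surface locally as $e^{2\phi}|dz|^{2}$. In the associated
frame, $\ethb P=2e^{-3\phi}\partial_{z}(e^{2\phi}P)$, and likewise for $\sigma$. Where $Z\neq0$,
apply $\Delta_{\Sigma}$ to $\log(e^{4\phi}Z)=\log(e^{2\phi}P)+\log(e^{2\phi}\bar{\sigma})$. With
$\Delta_{\Sigma}\phi=-K_{\Sigma}$ and (\ref{tang}), this gives
\begin{equation}\label{logZ}
\Delta_{\Sigma}\log Z=4K_{\Sigma}+\eth\Big(\frac{\bar{\sigma}(ka+P\bar{a})}{Z}\Big)
+\ethb\Big(\frac{P\bar{\mu}}{Z}\Big).
\end{equation}

\section{Proof of lemma \ref{ode}}

This is the usual invariant cone argument for an exponential dichotomy. Let $\nu$ be the square
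root of $\zeta$ in the first quadrant. Then $\mathrm{Re}\,\nu\geq2\nu_{0}$ for some $\nu_{0}>0$
depending only on $c_{1}$. Put $z_{\pm}=\sigma'\pm\nu\sigma$ and $\ell=\max(|z_{+}|,|z_{-}|)$. Then
$\ell$ is comparable to $\varrho$, and for small $\delta$
\[
|z_{\pm}'\mp\nu z_{\pm}|\leq c\delta\ell+\theta\leq\frac{\nu_{0}}{2}\ell+\theta .
\]
If $\ell(\tau)\leq2\theta/\nu_{0}$, there is nothing to prove. Otherwise, suppose that
$|z_{+}|\geq|z_{-}|$ at $\tau$. As long as $|z_{+}|\geq|z_{-}|$ and $|z_{+}|>2\theta/\nu_{0}$, we have
$|z_{+}|'\geq\nu_{0}|z_{+}|$, and $|z_{-}|'<0$ whenever $|z_{-}|=|z_{+}|$. Both conditions therefore
persist up to $\tau_{+}$, and $\ell(\tau)\leq e^{-\nu_{0}(\tau_{+}-\tau)}\ell(\tau_{+})$. If instead
$|z_{-}|\geq|z_{+}|$ at $\tau$, the same argument applies backwards, down to $\tau_{-}$. This proves
the lemma.

\end{document}
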